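\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\bff}{\mathrm{bf}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\operatorname{Diff}}
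\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Pip}{\Pi^\perp}
\newcommand{\Nhat}{\widehat N}
\newcommand{\Mint}{\mathring M}
\newcommand{\eu}{\mathbin{\overline\cup}}
\newcommand{\bfR}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short parametrix construction]{A short parametrix construction for the
Laplacian on manifolds with fibred cusp ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grieser and Hunsicker on parametrices for
split $\phi$-operators. These operators are elliptic but not fully elliptic, and
they arise from the Gauss--Bonnet operator and the Hodge Laplacian on ends modelled
on $\QQ$-rank 1 locally symmetric spaces. We combine the parametrix of one fully
elliptic operator with one b-parametrix on the base. The resulting error is the
product of their two errors, and it is removed by a Neumann series taken modulo
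kernels that are polyhomogeneous on the ordinary product $M^2$. Nothing is inverted
in the extended calculus, and no formal solutions at the side faces are constructed.
The theorem is obtained in full, with remainders of finite rank. The Fredholm and
regularity theorems follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ends of many locally symmetric spaces of $\QQ$-rank 1 are fibred cusps. Let $M$
be a compact manifold whose boundary carries a fibration $\phi:\partial M\to B$ with
closed fibre $F$, and fix $a\in\NN$. A \emph{$\phi$-cusp metric} on the interior
$\Mint$ is given in a collar $U=[0,\epsilon)_x\times\partial M$ by
\[
g=\frac{dx^2}{x^2}+\phi^*g_B+x^{2a}h ,
\]
where $\phi$ is a Riemannian submersion from $\phi^*g_B+h$ to $g_B$. Put
$D_M=d+d^*$ and $\Delta_M=D_M^2$. The operators $x^aD_M$ and $x^{2a}\Delta_M$ are
elliptic in the $\phi$-calculus, which is due to Mazzeo and Melrose \cite{MM} for
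$a=1$ and to Grieser and Hunsicker \cite{GH1} in general. They fail to be fully
elliptic, because the fibres carry harmonic forms. On these forms they act like
b-operators on $V=[0,\epsilon)\times B$, so a parametrix has to draw on both calculi.

Vaillant \cite{Va} built such a parametrix for Dirac operators with $a=1$. Grieser
and Hunsicker \cite{GH} isolated a class of \emph{$\Pi$-split} operators, of any
order and for any $a$, to which the method applies. Their main theorem
\cite[Theorem 12]{GH} provides parametrices with a precise block structure. Its
proof has five steps: inversion of the diagonal blocks, an off-diagonal correction,
formal solution at the left face, a Neumann series of matrices, and a symbolic
correction. Two ingredients, Propositions 1 and 4 of \cite{GH}, have their proofs
deferred to a sequel. Grieser, Talebi and Vertman \cite[Theorem 5.4]{GTV} wrote the
construction out in detail, in a slightly sharper form, for the Hodge Laplacian with
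$a=1$. Kottke and Rochon \cite{KR} gave a complete treatment of Dirac operators with
$a=1$ along Vaillant's lines.

This paper gives a shorter proof of the main theorem of \cite{GH}, which is
Theorem~\ref{thm:main} below. Let $P$ be $\Pi$-split of order $m$, where $\Pi$ is the
projection onto the fibre-harmonic part. The proof rests on two observations.

The first is that $PP^*$ becomes fully elliptic when a smoothing operator acting on
the range of $\Pi$ is added to it. The ordinary small calculus then gives an operator
$Q_\phi$ whose error $\Id-PQ_\phi$ is smoothing, and is $O(x^{am})$ on the range of
$\Pip=\Id-\Pi$. The b-parametrix $Q_b$ of $\Pi P\Pi$ has an error $\Id-PQ_b$ that
takes values in the range of $\Pip$, up to $O(x^\infty)$. The product of the two
errors is therefore smoothing and $O(x^{am})$, and this product is the error of
\[
Q_b+Q_\phi(\Id-PQ_b).
\]
This one formula replaces the first, second and fifth steps above.

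The second observation is that the remaining error $T$ needs no preparation at the
left face. The terms that prevent $T^j$ from becoming small are polyhomogeneous on
$M^2$, and such kernels form an ideal. Modulo this ideal the Neumann series can be
summed at once, and within the ideal it converges in norm after a finite rank
modification (Proposition~\ref{prop:inv}). This replaces the third and fourth steps.
It makes no reference to $P$ or to the splitting, and there are no index sets whose
stabilisation has to be checked.

We quote only the published background on the b- and $\phi$-calculi collected in
Section~\ref{sec:calc}, all of which \cite{GH} also uses, and the classical
description of pseudodifferential kernels near the diagonal. No result proved or
announced in \cite{GH} is used. Several of our devices are borrowed, however.
Combining two parametrices so that their errors multiply is classical. Smoothing
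perturbations that produce full ellipticity are familiar from index theory, see for
instance \cite{MR}. The last paragraph of the proof of Proposition~\ref{prop:inv} is
Melrose's semi-ideal argument \cite{Me}. The extended calculus, the statement of
Lemma~\ref{lem:lift} and the cut-off argument for the upper left block come from
\cite{GH}.

To state the geometric consequences, let $\calK\to V$ be the bundle of fibre-harmonic
forms and put $D_V=\Pi D_M\Pi$. This is an elliptic b-operator on $\calK$, and
$\Sigma(D_V)\subset\RR$ denotes its discrete set of critical weights. The space $L^2$
is formed with the pointwise norm of $g$ and a b-density. The horizontal part $D_B$
of $D_M$ is defined in Section~\ref{sec:lap}, and the spaces $H^m_\spl$ in
Section~\ref{sec:sob}. We recover Theorems 1 and 2 of \cite{GH}.

\begin{theorem}\label{thm:D}
For a $\phi$-cusp metric and $\gamma\notin\Sigma(D_V)$, the map
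$D_M:x^{\gamma+a}H^1_\spl\to x^\gamma L^2$ is Fredholm. Every $u\in L^2$ with
$D_Mu=0$ has a polyhomogeneous expansion $u\sim\sum x^w(\log x)^ku_{w,k}$ with
$\Re w>0$, in which the coefficients with $\Re w\le a$ are fibre harmonic.
\end{theorem}

\begin{theorem}\label{thm:Delta}
Suppose also that $[D_B,\Pi]=0$. For $\gamma\notin\Sigma(D_V)$, the map
$\Delta_M:x^{\gamma+2a}H^2_\spl\to x^\gamma L^2$ is Fredholm. Every $u\in L^2$ with
$\Delta_Mu=0$ has a polyhomogeneous expansion with $\Re w>0$, in which the
coefficients with $\Re w\le 2a$ are fibre harmonic.
\end{theorem}

Section~\ref{sec:calc} fixes notation and states the results we quote.
Section~\ref{sec:lap} defines split operators and checks that the geometric operators
are split. Section~\ref{sec:ext} contains two lemmas on the extended calculus and the
inversion of $\Id-T$. The parametrix theorem is proved in Section~\ref{sec:main}, and
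Theorems~\ref{thm:D} and~\ref{thm:Delta} in Section~\ref{sec:fred}.

\section{The b- and $\phi$-calculi}\label{sec:calc}

\subsection{Kernels and weights}
Put $n=\dim B+1$ and extend $x$ to a boundary defining function on $M$. We use
coordinates $y$ on $B$ and $z$ on $F$. Operators act on sections of a Hermitian
bundle $E$, which is omitted from the notation. We fix a b-density $\dvol_b$ that over
$U$ is the product of a b-density on $V$ and a smooth family of fibre densities.
Kernels, adjoints and $L^2$ refer to $\dvol_b$. We also fix
$\chi\in C_c^\infty([0,\epsilon);[0,1])$ equal to $1$ near $0$.

The spaces $\Diff_b^m$ and $H^m_b$ on $V$ are built from the vector fields
$x\partial_x,\partial_y$. The spaces $\Diff^m_\phi$ and $H^m_\phi$ on $M$ are built
from $x^{1+a}\partial_x,\,x^a\partial_y,\,\partial_z$.

The b-double space $M^2_b$ has the faces $\lf$ (where $x/x'=0$ or $x=0<x'$), $\rf$
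and $\bff$. Write $w=(\log(x'/x),\,y'-y)\in\RR^n$. The $\phi$-double space $M^2_\phi$
is the quasihomogeneous blow-up of $\{x=0,\,w=0\}$ in $M^2_b$. Its new face $\ff$ is
disjoint from $\lf$ and $\rf$, has the local defining function
$\rho_\ff=(x^{2a}+|w|^2)^{1/2a}$, and carries the coordinate $W=w/x^a$ in its
interior. Up to positive smooth factors,
\begin{equation}\label{eq:x}
x=\rho_\lf\,\rho_\bff\,\rho_\ff,\qquad x'=\rho_\rf\,\rho_\bff\,\rho_\ff .
\end{equation}

The spaces $\Psi_b^{k,\calI}$ and $\Psi_\phi^{k,\calI}$ consist of the kernels on
$M_b^2$ and $M^2_\phi$ that are classical conormal of order $k$ at the lifted diagonal
and polyhomogeneous with index family $\calI$. At $\ff$ the index set refers to
$\rho_\ff^{an}$ times the kernel, so that $\Id$ has index set $0=\NN_0\times\{0\}$.
The small calculus $\Psi^k_\phi$ has index set $0$ at $\ff$ and $\emptyset$ elsewhere,
and $\Psi^k_b$ is defined likewise with $\bff$. We write $I>c$ if all exponents of
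the index set $I$ have real part greater than $c$. We write $I\ge c$ if real part $c$
is allowed as well, without logarithms.

Following \cite{GH}, let $\Psi_b^{k,\alpha}$ and $\Psi_\phi^{k,\alpha}$ be the unions
of these spaces over the index families with
\[
\calI_\lf>\alpha,\qquad \calI_\rf>-\alpha,\qquad \calI_\bff\ge0,
\qquad\text{and, for }\Psi_\phi,\quad \calI_\ff>0 .
\]
Let $\Psi^k_{b\phi}\subset\Psi_\phi^{k,\alpha}$ be the part with
$\calI_\lf=\calI_\rf=\emptyset$. A factor $x^\infty$ stands for the intersection over
all powers of $x$. For both calculi, \eqref{eq:x} gives
\begin{equation}\label{eq:conj}
x^c\,\Psi^{k,\alpha}x^{-c}=\Psi^{k,\alpha+c},\qquad
(\Psi^{k,\alpha})^*=\Psi^{k,-\alpha}.
\end{equation}
Spaces with empty index sets at $\lf$ and $\rf$ are preserved by conjugation with $x^c$.

\subsection{The b-calculus}
For an elliptic $P_0\in\Diff^m_b(V)$, let $\Sigma(P_0)$ be the set of real parts of
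the numbers $s$ for which the indicial family $(x^{-s}P_0x^s)|_{x=0}$ is not
invertible. This discrete set is called $-\operatorname{Im\,spec}(P_0)$ in \cite{GH}.
It satisfies $\Sigma(x^cP_0x^{-c})=\Sigma(P_0)+c$ and $\Sigma(P_0^*)=-\Sigma(P_0)$.

\begin{theorem}[{\cite[Chapter 5, in particular 5.53 and 5.59]{Me}}]\label{thm:b}
For compactly supported kernels,
$\Psi_b^{k,0}\Psi_b^{l,0}\subset\Psi_b^{k+l,0}$. If $P_0\in\Diff^m_b(V)$ is elliptic
and $0\notin\Sigma(P_0)$, there is an operator $Q_0\in\Psi_b^{-m}+\Psi_b^{-\infty,0}$
with kernel compactly supported in $V^2$, bounded from $L^2$ to $H^m_b$, such that
\[
P_0Q_0=\chi-R_0,\qquad R_0\in x^\infty\Psi_b^{-\infty,0}.
\]
\end{theorem}

Melrose works on compact manifolds. To get this local form, extend $P_0$ from a
neighbourhood of $\operatorname{supp}\chi$ to an elliptic b-operator on
$[0,\infty]\times B$ that equals its indicial operator for large $x$. Then multiply
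the parametrix by $\chi$ on the right and by a larger cut-off on the left.

\subsection{The $\phi$-calculus}
An operator $A\in\Psi^k_\phi$ has a normal family $\Nhat(A)(y,\zeta)$,
$\zeta\in\RR^n$, of operators on the fibres $F_y$. It is the Fourier transform in $W$
of the restriction of the normalised kernel to $\ff$, and it respects products and
adjoints. A $\phi$-elliptic operator is \emph{fully elliptic} if every
$\Nhat(A)(y,\zeta)$ is invertible. The next two theorems are from \cite{GH1}; see
\cite{MM} for the small calculus with $a=1$.

\begin{theorem}\label{thm:small}
A $\phi$-elliptic $A\in\Psi^k_\phi$ has a two-sided inverse in $\Psi^{-k}_\phi$ modulo
$\Psi^{-\infty}_\phi$. If $A$ is fully elliptic, it has one modulo
$x^\infty\Psi_\phi^{-\infty}$. Elements of $\Psi_\phi^{-k}$ are bounded from $L^2$ to
$H^k_\phi$.
\end{theorem}

\begin{theorem}\label{thm:comp}
If $\calI_\rf+\calJ_\lf>0$, then
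$\Psi_\phi^{k,\calI}\Psi_\phi^{l,\calJ}\subset\Psi_\phi^{k+l,\calL}$, where
\begin{align*}
\calL_\lf&=\calI_\lf\eu(\calI_\bff+\calJ_\lf)\eu(\calI_\ff+\calJ_\lf),\\
\calL_\rf&=\calJ_\rf\eu(\calI_\rf+\calJ_\bff)\eu(\calI_\rf+\calJ_\ff),\\
\calL_\bff&=(\calI_\lf+\calJ_\rf)\eu(\calI_\bff+\calJ_\bff)
 \eu(\calI_\ff+\calJ_\bff)\eu(\calI_\bff+\calJ_\ff),\\
\calL_\ff&=(\calI_\lf+\calJ_\rf+an)\eu(\calI_\bff+\calJ_\bff+an)
 \eu(\calI_\ff+\calJ_\ff).
\end{align*}
If $\calI_\rf+J>0$, then $\Psi_\phi^{k,\calI}$ maps polyhomogeneous sections with
index set $J$ to those with index set
$\calI_\lf\eu(\calI_\bff+J)\eu(\calI_\ff+J)$.
\end{theorem}

Here $\eu$ is the extended union, which adds logarithms at common exponents. For
fixed index sets these operations are continuous in the natural Fr\'echet topologies,
by the closed graph theorem. They therefore preserve smooth or polyhomogeneous
dependence on parameters.

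\section{Structure of the Laplacian}\label{sec:lap}

\subsection{Split operators}
Let $\calK\to V$ be a smooth finite rank subbundle of the bundle with fibres
$C^\infty(F,E)$. Let $\calC$ be its fibrewise orthogonal complement, and let
$\Pi,\Pip$ be the projections onto $\calK,\calC$. Denote by $\Diff^m_{\phi,F}$ the
operators on $U$ that are locally of the form
\[
\sum_{j+|K|\le m}c_{jK}(x,y)\,(x^{1+a}\partial_x)^j(x^a\partial_y)^K ,
\]
where the $c_{jK}$ are smooth families of smoothing operators on $F$. Since $\Pi$ is
such a family, $[A,\Pi]\in\Diff^m_{\phi,F}$ for every $A\in\Diff^m_\phi$.

\begin{definition}\label{def:split}
Let $P\in\Diff_\phi^m(M)$ be $\phi$-elliptic of order $m\ge1$, and put $\mu=am$. We
call $P$ \emph{$\Pi$-split} if
\begin{enumerate}
\item $P_{00}=x^{-\mu}\Pi P\Pi$ is an elliptic element of $\Diff^m_b(V,\calK)$;
\item $[P,\Pi]\in x^\mu\Diff^m_{\phi,F}$;
\item each $\Nhat(P)(y,\zeta)$, which commutes with $\Pi$ by (2), is invertible on
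$\calC_y$.
\end{enumerate}
\end{definition}

In \cite{GH}, condition (2) is replaced by the requirement that
$[P,\Pi]=x^\mu[\tilde P,\Pi]$ for some $\tilde P\in\Diff^m_\phi$. This implies (2), so
all operators considered there are included. If $P$ is $\Pi$-split, then so are
$x^{-c}Px^c$ and $P^*$, and
\begin{equation}\label{eq:Sigma}
\Sigma\big((x^{-c}Px^c)_{00}\big)=\Sigma(P_{00})-c,\qquad
\Sigma\big((P^*)_{00}\big)=-\Sigma(P_{00})-\mu .
\end{equation}

\subsection{The Gauss--Bonnet operator and the Hodge Laplacian}
Split forms on $\partial M$ by horizontal and vertical degree, so that
$d=d^{0,1}+d^{1,0}+d^{2,-1}$ with $d^{2,-1}$ of order zero (cf.\ \cite{HHM}). Let $N$
be the vertical degree, and write forms on $U$ as $x^{aN}\omega$. The $g$-norm of
this form is the norm of $\omega$ for $x^{-2}dx^2+\phi^*g_B+h$. This rescaling defines
the bundle $E$ up to $x=0$. On $\omega$ the exterior derivative acts as
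\[
x^{-a}d^{0,1}+d^{1,0}+x^ad^{2,-1}+\tfrac{dx}x\wedge(x\partial_x+aN).
\]
Adding to each term its adjoint with respect to $g$ gives
\[
D_M=x^{-a}D_F+D_B+x^a\bfR+D_x .
\]
Here $\calK=\ker D_F$, the operator $\bfR$ has order zero, and $D_x$ commutes with
$\Pi$. In a local trivialisation, $D_B$ is the sum of $\sum c(dy_j)\partial_{y_j}$ and
a differential operator along the fibres. The Clifford multiplications $c(dy_j)$
anticommute with $D_F$, so they commute with $\Pi$.

It follows that $[D_M,\Pi]=[D_B+x^a\bfR,\Pi]\in\Diff^0_{\phi,F}$. Also,
$D_V=\Pi D_M\Pi$ is a b-operator whose principal symbol is Clifford
multiplication.\footnote{In \cite{GH} the operator $D_V$ is displayed in the unscaled
fibre frame, but the weights excluded in the proofs there are those of $\Pi D_M\Pi$
in the scaled frame. Conjugation by $x^{aN}$ moves critical weights, so we keep the
scaled frame throughout.} The normal family of $x^aD_M$ is $D_F+ic(\zeta)$. Its square
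$D_F^2+|\zeta|^2$ is invertible on $\calC$. Thus $x^aD_M$ is $\Pi$-split, with
$P_{00}=D_V$.

Now suppose that $[D_B,\Pi]=0$. Then $D_0=D_M-x^a\bfR$ commutes with $\Pi$, and
\[
\Delta_M-D_0^2=D_0x^a\bfR+x^a\bfR D_0+x^{2a}\bfR^2\in\Diff^1_\phi .
\]
Hence $[\Delta_M,\Pi]\in\Diff^1_{\phi,F}$. Further,
$\Pi\Delta_M\Pi=D_V^2+x^{2a}\Pi\bfR\Pip\bfR\Pi$, and $x^{2a}\Delta_M$ has normal
family $D_F^2+|\zeta|^2$. So $x^{2a}\Delta_M$ is $\Pi$-split, with
$\Sigma(P_{00})=\Sigma(D_V)$.

\section{The extended $\phi$-calculus}\label{sec:ext}

\subsection{Operators that are smoothing along the fibres}
Let $\Psi^{k,\calI}_{\phi,F}$ be the sum of $\Psi_\phi^{-\infty,\calI}(M)$ and the
kernels compactly supported in $U^2$ that, in local trivialisations, are smooth
functions of $(z,z')$ with values in $\Psi_\phi^{k,\calI}(V)$. The extended calculus
is $\Psi_{\phi,\ext}^{k,\calI}=\Psi_\phi^{k,\calI}+\Psi_{\phi,F}^{k,\calI}$. The
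subscripts $F$ and $\ext$ are attached in the same way to the small, the weighted and
the $b\phi$ spaces. For example, $\chi\Diff^k_{\phi,F}\subset\Psi^k_{\phi,F}$.
Statements about operators that are defined only over $U$, such as $\Pi A\Pip$, are
understood after multiplication on both sides by any function in
$C_c^\infty([0,\epsilon))$.

\begin{lemma}\label{lem:F}
The composition rule of Theorem~\ref{thm:comp} holds if one factor lies in a space
$\Psi^{l,\calJ}_{\phi,F}$ and the other in a space $\Psi^{k,\calI}_{\phi,F}$ or in
$\Psi^k_\phi$. The product then lies in the corresponding space with subscript $F$.
\end{lemma}

\begin{proof}
Localise each variable by a partition of unity. If the middle variable lies outside
the collar, the factors with subscript $F$ are smoothing, and Theorem~\ref{thm:comp}
applies directly. An outer variable outside the collar is just a smooth parameter. So
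we may work over $U$. If both factors have subscript $F$, the product is
$\int A(z,z'')A'(z'',z')\,dz''$, and we apply Theorem~\ref{thm:comp} on $V$ with
parameters.

Let $A\in\Psi^k_\phi$ and $A'\in\Psi^{l,\calJ}_{\phi,F}$. Since
$\Psi^{-\infty}_\phi\subset\Psi^k_{\phi,F}$, we may suppose that $A$ is given in a
product chart by a left symbol $\sigma(x,y,z,\zeta,\theta)$, with $\theta$ dual to
$z$. View the fibre chart as part of a torus, and expand
$A'=\sum_je^{ij\cdot z}A'_j(z')$ in its left fibre variable. Then
\[
AA'=\sum_je^{ij\cdot z}A_j(z)A_j'(z'),
\]
where $A_j(z)\in\Psi^k_\phi(V)$ has the symbol $\sigma(x,y,z,\zeta,j)$. By Taylor
expansion in $\theta$, this symbol is classical in $\zeta$, with seminorms of
polynomial growth in $j$. The $A_j'$ decay rapidly in $j$, so the series converges in
the required space. For the opposite order take adjoints.
\end{proof}

We abbreviate
\[
\calS=\Psi_\phi^{-\infty},\qquad \calA^k=\Psi_{\phi,F}^{k,0},\qquad
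\calA=\calA^{-\infty}=\Psi_\phi^{-\infty,0},\qquad \calA'=\calS+\calA ,
\]
where the superscript $0$ is the weight. By Lemma~\ref{lem:F},
$\calA^k\calA^l\subset\calA^{k+l}$. Composition on either side with
$\Psi^l_{\phi,\ext}$ maps $\Psi^k_{\phi,F}$ to $\Psi^{k+l}_{\phi,F}$ and $\calA^k$ to
$\calA^{k+l}$. Also $x^c\Psi^k_{\phi,F}\subset\Psi^k_{b\phi,F}\subset\calA^k$ for
$c>0$. We use these rules without further comment.

An operator on sections of $\calK$ is regarded as an operator on $U$ that vanishes on
sections of $\calC$.

\begin{lemma}\label{lem:lift}
For $m\in\NN$, every compactly supported element of
$\Psi_b^{-m}(V,\calK)+\Psi_b^{-\infty,0}(V,\calK)$ belongs to $\calA^{-m}$.
\end{lemma}

\begin{proof}
Sections of $\calK$ are smooth in $z$, so it suffices to lift scalar kernels from
$V^2_b$ to $V^2_\phi$. A kernel in $\Psi_b^{-\infty,0}$ lifts with index set at least
$an>0$ at $\ff$. It remains to consider a kernel in $\Psi_b^{-m}$ near $w=0$.

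Put $p=(x,y)$. A locally integrable kernel is classical of order $-m$ if and only if
it has the form
\begin{equation}\label{eq:kernel}
k=|w|^{m-n}k_0\big(p,|w|,w/|w|\big)+k_1(p,w)\log|w|+k_2(p,w)
\end{equation}
with smooth $k_i$ and $k_1=O(|w|^{m-n})$. This is the pseudohomogeneous expansion
\cite{Se}, \cite[\S7.1]{HW}, summed by Borel's lemma. Away from the lifted diagonal,
$w/|w|$ is smooth on $V^2_\phi$ and $|w|/\rho_\ff^a$ is smooth and positive. So
$\rho_\ff^{an}k$ is polyhomogeneous there, smooth at $\bff$, and has exponents at
least $a\min(m,n)>0$ at $\ff$. Near the lifted diagonal, substituting $w=x^aW$ gives
\begin{align*}
x^{an}k={}&x^{am}\Big(|W|^{m-n}k_0\big(p,x^a|W|,W/|W|\big)
 +x^{a(n-m)}k_1(p,x^aW)\log|W|\Big)\\
&+x^{an}\big(a\,k_1(p,x^aW)\log x+k_2(p,x^aW)\big).
\end{align*}
The first bracket is again of the form \eqref{eq:kernel} in $W$, smoothly up to
$x=0$. The second line is smooth in $W$ and polyhomogeneous of positive order in $x$.
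\end{proof}

Finally, fix $\psi\in C_c^\infty(\RR)$ equal to $1$ near $0$, and split a kernel as
\begin{equation}\label{eq:cut}
A=A^\flat+A^\sharp,\qquad A^\sharp=\psi\big(\log(x'/x)\big)A .
\end{equation}
If $A\in\calA^k$, then $A^\flat\in\Psi_b^{-\infty,0}$, because it vanishes near $\ff$
and near $w=0$, and $A^\sharp\in\Psi^k_{b\phi,F}$. The splitting commutes with
multiplication by $\Pi$ on either side. Powers of $x$ can be moved from one side of
$A^\sharp$ to the other without changing its class.

\subsection{Inversion of $\Id-T$}
For $c\ge0$, let $\calF_c\subset\calA$ consist of the kernels whose index sets at
$\bff$ and $\ff$ are $>c$. Let $\calR\subset\calF_0$ consist of the kernels that are
polyhomogeneous on $M^2$ with index sets $>0$ at both faces.

\begin{proposition}\label{prop:inv}
For every $T\in\calF_0$ there is $T'\in\calF_0$ such that
\[
(\Id-T)(\Id+T')=\Id-R ,
\]
where $R\in\calR$ has finite rank and range in $C_c^\infty(\Mint)$.
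\end{proposition}

\begin{proof}
By Theorem~\ref{thm:comp}, $\calF_0$ is an algebra. The mapping statement of that
theorem, with one variable treated as a polyhomogeneous parameter, shows that $\calR$
is a two-sided ideal in it. The main point is that
\begin{equation}\label{eq:move}
\calF_{c+d}\subset x^c\calF_0\,x^d+\calR\qquad(c,d\ge0).
\end{equation}
Indeed, at $\lf$ an element of $\calF_{c+d}$ expands in terms
$(x/x')^s\log^k(x/x')\,u_{s,k}$ with $\Re s>0$. Each $u_{s,k}$ is polyhomogeneous on
$\partial M\times M$ with index set $>c+d$. Take one of the finitely many terms with
$\Re s\le c$, and multiply it by $\chi(x)$. As a kernel on $M^2$ it has exponent $s$
in $x$, and exponents of real part greater than $c+d-\Re s\ge d$ in $x'$. It therefore
lies in $\calR\cap\calF_{c+d}$. Subtracting these terms makes the index set at $\lf$
greater than $c$. Now do the same at $\rf$, with $d$ in place of $c$. The terms
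subtracted this time have index set $>c$ at $\lf$, so the first gain is kept. By
\eqref{eq:x}, what remains lies in $x^c\calF_0x^d$.

From \eqref{eq:move} we get
\[
(\calF_c+\calR)(\calF_d+\calR)\subset(x^c\calF_0+\calR)(\calF_0x^d+\calR)
\subset\calF_{c+d}+\calR .
\]
Choose $c>0$ with $T\in\calF_{2c}$. Then $T^j\in\calF_{2jc}+\calR$, so $T^j$ is
congruent modulo $\calR$ to some $T_j\in x^{jc}\calF_0x^{jc}$. The orders of the $T_j$
tend to infinity at all four faces. Borel's lemma therefore gives $T_\infty\in\calF_0$
with $T_\infty-\sum_{1\le j<N}T_j\in x^{Nc}\calF_0x^{Nc}$ for all $N$. Put
$R_1=\Id-(\Id-T)(\Id+T_\infty)$. For every $N$,
\[
R_1=T^N-(\Id-T)\Big(T_\infty-\sum_{1\le j<N}T^j\Big)
\in\calF_{2Nc}+\calR\subset x^{Nc}\calF_0x^{Nc}+\calR .
\]
Given $k$, the kernels in $x^{Nc}\calF_0x^{Nc}$ with $N$ large are $C^k$ on $M^2$ and
vanish to order $k$ at its boundary, since each derivative costs only a fixed power of
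$xx'$. So $R_1$ agrees with elements of $\calR$ to arbitrarily high order on $M^2$.
Summing the successive differences of these elements asymptotically shows that
$R_1\in\calR$.

In particular $R_1$ is Hilbert--Schmidt on $L^2$. Write $R_1=R_2+R_3$, where $R_2$ has
kernel in the algebraic tensor product $C_c^\infty(\Mint)\otimes C_c^\infty(\Mint)$
and $\|R_3\|<1$. Then $(\Id-R_3)^{-1}=\Id+R_4$ with
\[
R_4=R_3+R_3(\Id-R_3)^{-1}R_3 .
\]
The kernel of the last term at $(q,q')$ is a bounded bilinear form on $L^2$ evaluated
on $R_3(q,\cdot)$ and $R_3(\cdot,q')$. These are polyhomogeneous $L^2$-valued
functions of $q$ and $q'$ with positive exponents, so $R_4\in\calR$. Now take
$\Id+T'=(\Id+T_\infty)(\Id+R_4)$ and $R=R_2(\Id+R_4)$.
\end{proof}

\section{Statement and proof of the parametrix theorem}\label{sec:main}

\subsection{Statement}
Block matrices refer to the decomposition $\calK\oplus\calC$, and $\Psi_b$ means
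$\Psi_b(V,\calK)$. Apart from its last sentence, the following is
\cite[Theorem 12]{GH}.

\begin{theorem}\label{thm:main}
Let $P$ be $\Pi$-split of order $m$, let $\mu=am$, and let $\alpha\in\RR$ satisfy
$\alpha-\mu\notin\Sigma(P_{00})$. There are operators $Q_{r,\alpha}$ and
$Q_{l,\alpha}$, pseudodifferential of order $-m$ in $\Mint$, that over $U$ belong to
\begin{equation}\label{eq:blocks}
\begin{pmatrix}
x^{-\mu}\Psi_b^{-m,\alpha}+\Psi^{-m}_{b\phi,\ext}
 & x^{-\mu}\Psi^{-m,\alpha}_{\phi,\ext}\,x^{\mu}\\[3pt]
\Psi^{-m,\alpha}_{\phi,\ext}
 & \Psi^{-m}_{\phi,\ext}+\Psi^{-m,\alpha}_{\phi,\ext}\,x^{\mu}
\end{pmatrix}
\end{equation}
and satisfy $PQ_{r,\alpha}=\Id-R_{r,\alpha}$ and $Q_{l,\alpha}P=\Id-R_{l,\alpha}$. The
remainders have smooth kernels in the interior, and over $U$
\begin{equation}\label{eq:rem}
R_{r,\alpha}\in x^\infty\Psi_\phi^{-\infty,\alpha}(\Pi+x^\mu\Pip),\qquad
R_{l,\alpha}\in(x^{-\mu}\Pi+\Pip)\Psi_\phi^{-\infty,\alpha}x^\infty .
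\end{equation}
Moreover, both remainders have finite rank, and $R_{r,\alpha}$ and $R_{l,\alpha}^*$
have range in $C_c^\infty(\Mint)$.
\end{theorem}

The first relation in \eqref{eq:rem} means that
$R_{r,\alpha}=R'\Pi+R''x^\mu\Pip$ with $R',R''\in x^\infty\Psi_\phi^{-\infty,\alpha}$,
and the second is read in the same way.

\subsection{Construction of the right parametrix}\label{sec:right}
By \eqref{eq:conj} and \eqref{eq:Sigma} we may conjugate by $x^\alpha$ and assume that
$\alpha=0$. Put $\pi=\chi\Pi\in\Psi^0_{\phi,F}$.

\medskip\noindent
\emph{Step 1: the $\phi$-parametrix.}
Extending a kernel from $\ff$, choose $Z\in\calS$ with normal family
$e^{-|\zeta|^2}\Pi$, supported where $\chi(x)=\chi(x')=1$. After replacing $Z$ by
$\Pi Z\Pi$ we have $Z\pi=\pi Z=Z$. The operator
\[
L=PP^*+Z
\]
is $\phi$-elliptic, and its normal family
$\Nhat(P)\Nhat(P)^*+e^{-|\zeta|^2}\Pi$ commutes with $\Pi$. This family is positive
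definite on $\calK$, and it is invertible on $\calC$ by condition (3). So $L$ is fully
elliptic. Let $H\in\Psi_\phi^{-2m}$ be its inverse modulo $x^\infty\calS$, and write
$\equiv$ for equality modulo $x^\infty\calS$. Set
\[
Q_\phi=P^*H\in\Psi^{-m}_\phi,\qquad R_\phi=\Id-PQ_\phi\equiv ZH\in\calS .
\]
Since $P$ is $\phi$-elliptic, $\Id-Q_\phi P\in\calS$ as well.

By condition (2), $[P,\pi]$ and $[P^*,\pi]$ lie in $x^\mu\Psi^m_{\phi,F}$. Hence
$[L,\pi]\in x^\mu\Psi_{\phi,F}^{2m}$ and
$[H,\pi]\equiv-H[L,\pi]H\in x^\mu\Psi_{\phi,F}^{-2m}$. This gives
\begin{equation}\label{eq:phi}
[Q_\phi,\pi]\in x^\mu\Psi^{-m}_{\phi,F},\qquad
R_\phi(\Id-\pi)\equiv-Z[H,\pi]\in x^\mu\calS .
\end{equation}

\medskip\noindent
\emph{Step 2: the b-parametrix, and the product of the errors.}
The b-operator $P_0=\Pi P\Pi x^{-\mu}=x^\mu P_{00}x^{-\mu}$ has
$0\notin\Sigma(P_0)$. Take $Q_0$ and $R_0$ from Theorem~\ref{thm:b}, and put
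$Q_b=x^{-\mu}Q_0$. Since $\Pip P\Pi=[P,\Pi]\Pi$,
\[
R_b:=\Id-PQ_b=(\Id-\pi)+Y,\qquad Y=R_0-[P,\Pi]x^{-\mu}Q_0 .
\]
By Lemma~\ref{lem:lift} and condition (2), $Q_0\in\calA^{-m}$ and $Y\in\calA^0$. Also
$Y\Pip=0$ and $\pi Y=\chi R_0\in x^\infty\calA$. Define
\begin{equation}\label{eq:Q1}
Q_1=Q_b+Q_\phi R_b=Q_\phi+(\Id-Q_\phi P)Q_b .
\end{equation}
Then $PQ_1=\Id-T$ with
\[
T=R_\phi R_b=R_\phi(\Id-\pi)(\Id+Y)+R_\phi\pi Y .
\]
From \eqref{eq:phi} we read off
\begin{equation}\label{eq:T}
T\in x^\mu\calA'\subset\calF_0,\qquad
T\Pip=R_\phi(\Id-\pi)\Pip\in\calS x^\mu .
\end{equation}

\medskip\noindent
\emph{Step 3: removal of the error.}
Take $T'$ and $R$ from Proposition~\ref{prop:inv}, and set $S=(\Id+T')T\in\calF_0$.
Then $(\Id-T)(\Id+S)=\Id-RT$. So
\begin{equation}\label{eq:Qr}
Q_r=Q_1(\Id+S),\qquad R_r=RT
\end{equation}
satisfy $PQ_r=\Id-R_r$. The remainder has finite rank and range in
$C_c^\infty(\Mint)$. It lies in $x^\infty\calA$, and
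$R_r\Pip\in x^\infty\calA x^\mu$ by \eqref{eq:T}. This is the first half of
\eqref{eq:rem}. By the second formula in \eqref{eq:Q1},
$Q_r\in Q_\phi+x^{-\mu}\calA$. In particular $Q_r$ is pseudodifferential of order $-m$
in $\Mint$.

\subsection{The block structure, and the left parametrix}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check \eqref{eq:blocks} for $Q_r$, still with $\alpha=0$. The identities
$S=T+TS-RT$ and $S=(\Id+T')T$, together with \eqref{eq:T}, show that
\[
S\in x^\mu\calA',\qquad S\Pip\in\calA'x^\mu .
\]
Insert $R_b=\Id-\pi+Y$ into \eqref{eq:Qr}. The two columns of $Q_r$ are
\begin{align*}
Q_r\Pip&=Q_bS\Pip+Q_\phi\Pip+Q_\phi R_bS\Pip
 &&\in\ Q_bS\Pip+Q_\phi\Pip+\calA'x^\mu,\\
Q_r\Pi&=Q_b+Q_bS\Pi+Q_\phi\big(1-\chi+Y+R_bS\big)\Pi
 &&\in\ Q_b+Q_bS\Pi+\calA^{-m}.
\end{align*}

Since $\Pip Q_b=0$, the lower left block lies in $\calA^{-m}$ and the lower right block
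in $\Psi^{-m}_{\phi,\ext}+\calA x^\mu$, as required.

In the upper right block, $\Pi Q_\phi\Pip\in x^\mu\Psi^{-m}_{\phi,F}$ by
\eqref{eq:phi}, and $Q_bS\Pip\in x^{-\mu}\calA x^\mu$. These spaces and
$\calA'x^\mu$ are all contained in $x^{-\mu}\calA^{-m}x^\mu$.

In the upper left block, $Q_b\in x^{-\mu}\Psi_b^{-m,0}$. Split
$\Pi S\Pi=S^\flat+S^\sharp$ as in \eqref{eq:cut}. Then
$Q_bS^\flat\in x^{-\mu}\Psi_b^{-\infty,0}$ by Theorem~\ref{thm:b}. Since
$S^\sharp\in\calA'x^\mu$, we have $Q_bS^\sharp\in x^{-\mu}\calA x^\mu$. A second use of
\eqref{eq:cut} shows that both $x^{-\mu}\calA x^\mu$ and $\calA^{-m}$ are contained in
$x^{-\mu}\Psi_b^{-\infty,0}+\Psi^{-m}_{b\phi,F}$. This completes the proof for the
right parametrix.

For the left parametrix let $\alpha$ be general. By \eqref{eq:Sigma}, the hypothesis
of the theorem holds for $P^*$ with the weight $\mu-\alpha$. Let $Q_{l,\alpha}$ and
$R_{l,\alpha}$ be the adjoints of the corresponding right parametrix and remainder.
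By \eqref{eq:conj},
\begin{gather*}
(x^{-\mu}\Psi^{k,\mu-\alpha})^*=x^{-\mu}\Psi^{k,\alpha},\qquad
(\Psi^{k,\mu-\alpha})^*=x^{-\mu}\Psi^{k,\alpha}x^\mu,\\
(x^{-\mu}\Psi^{k,\mu-\alpha}x^\mu)^*=\Psi^{k,\alpha},\qquad
(\Psi^{k,\mu-\alpha}x^\mu)^*=\Psi^{k,\alpha}x^\mu .
\end{gather*}
So taking adjoints carries \eqref{eq:blocks} with weight $\mu-\alpha$ to
\eqref{eq:blocks} with weight $\alpha$. It also carries the first space in
\eqref{eq:rem} with weight $\mu-\alpha$ to the second with weight $\alpha$.
\end{proof}

\section{Proofs of the Fredholm and regularity results}\label{sec:fred}

\subsection{Split Sobolev spaces}\label{sec:sob}
For $m\in\NN$ and $\mu=am$ put
\[
H^m_\spl=x^{-\mu}\chi H^m_b(V,\calK)+H^m_\phi(M)\ \subset\ x^{-\mu}L^2 ,
\]
with the norm of a sum of Hilbert spaces, and let $H^{-m}_\spl$ be its dual under the
$L^2$ pairing. Near the boundary $\Pi H^m_\phi\subset x^{-\mu}H^m_b(V,\calK)$, so this
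is the space used in \cite{GH}. The subspace $C_c^\infty(\Mint)$ is dense in each
summand, and hence in $H^m_\spl$.

A $\Pi$-split operator $P$ of order $m$ is bounded from $x^\alpha H^m_\spl$ to
$x^\alpha L^2$. By conjugation it suffices to see this for $\alpha=0$. On $H^m_\phi$ it
is clear. On the other summand it follows from
$Px^{-\mu}\Pi=P_0+[P,\Pi]x^{-\mu}\Pi$ and conditions (1) and (2).

\subsection{Proof of the geometric theorems}

\begin{theorem}\label{thm:fred}
Let $P$ be $\Pi$-split of order $m$.
\begin{enumerate}
\item[(a)] If $u\in x^\beta L^2$ for some $\beta\in\RR$ and $Pu=0$ in $\Mint$, then $u$
is polyhomogeneous with index set $>\beta$, and $\Pip u$ has index set $>\beta+\mu$.
\item[(b)] If $\alpha-\mu\notin\Sigma(P_{00})$, then
$P:x^\alpha H^m_\spl\to x^\alpha L^2$ is Fredholm. If $\alpha\notin\Sigma(P_{00})$,
then $P:x^\alpha L^2\to x^\alpha H^{-m}_\spl$ is Fredholm.
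\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $Q_{r,\alpha}:x^\alpha L^2\to x^\alpha H^m_\spl$ is bounded. Take
$\alpha=0$. For some $\delta>0$, a kernel in $\calA$ is $O(|w|^{\delta-n})$ near $w=0$
and $O(\min(x/x',x'/x)^\delta)$ elsewhere. So $S$ and $R_r$ are bounded on $L^2$ by
Schur's test. By Theorems~\ref{thm:b} and~\ref{thm:small}, $Q_b$ and $Q_\phi$ are
bounded from $L^2$ to $H^m_\spl$. Hence $R_b=\Id-PQ_b$ is bounded on $L^2$, and the
claim follows from $Q_r=(Q_b+Q_\phi R_b)(\Id+S)$.

(a) Suppose first that $\beta\notin\Sigma(P_{00})$, and put $\alpha=\beta+\mu$. We have
$\langle u,P^*v\rangle=0$ for $v\in C_c^\infty(\Mint)$. By density this holds for all
$v\in x^{-\beta}H^m_\spl$. The operator $Q_{l,\alpha}^*$ is the right parametrix of
$P^*$ for the weight $-\beta$, so we may take $v=Q_{l,\alpha}^*f$ with
$f\in C_c^\infty(\Mint)$. This gives
\begin{equation}\label{eq:u}
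u=R_{l,\alpha}u ,
\end{equation}
and the assertion follows from \eqref{eq:rem}. If $\beta\in\Sigma(P_{00})$, a slightly
smaller weight shows that $u$ is polyhomogeneous. Since $u\in x^\beta L^2$, its
exponents have real part greater than $\beta$. So $u\in x^{\beta'}L^2$ for some
noncritical $\beta'>\beta$, and the first case applies.

(b) Since $R_{r,\alpha}$ has finite rank, the range of $P$ has finite codimension, and
is therefore closed. Since $x^\alpha H^m_\spl\subset x^{\alpha-\mu}L^2$, equation
\eqref{eq:u} places the null space of $P$ in the finite dimensional range of
$R_{l,\alpha}$. The second map in (b) is the adjoint of
$P^*:x^{-\alpha}H^m_\spl\to x^{-\alpha}L^2$, which is Fredholm by the first statement
and \eqref{eq:Sigma}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:D} and~\ref{thm:Delta}]
By Section~\ref{sec:lap}, the operators $x^aD_M$ and, when $[D_B,\Pi]=0$,
$x^{2a}\Delta_M$ are $\Pi$-split with $\Sigma(P_{00})=\Sigma(D_V)$. Apply
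Theorem~\ref{thm:fred} with $\alpha=\gamma+\mu$ and $\beta=0$, where $\mu=a$ and
$\mu=2a$ respectively.
\end{proof}

\end{document}
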